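\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\riesz}{\mathcal R}
\DeclareMathOperator{\conv}{conv}

\title[Outgoing tangents, affine functions, Riesz spaces]
{Outgoing tangents, affine functions and Riesz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cabrer and Mundici proved that a nonempty compact set $X\subseteq\Rn$ has an outgoing tangent iff the Riesz space $\riesz(X)$ of piecewise linear functions on $X$ has a principal ideal that is not an intersection of maximal ideals. We give a short, self-contained proof. Both implications come from one limit formula for affine functions along a sequence with a Frenet frame. No reduction to the plane is needed, and no triangulation has to be constructed. The same formula yields their characterization of convex polyhedra as the compact convex sets without outgoing tangents.
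\end{abstract}

\maketitle

\section{Introduction}

The tangents of Severi \cite{sev} and Bouligand \cite{bou} record the directions from which a set $X\subseteq\Rn$ approaches a point $x$. They are the limits $u$ of the unit vectors $(x_i-x)/\|x_i-x\|$, where the points $x_i\in X\setminus\{x\}$ tend to $x$. Such a tangent is \emph{outgoing} if some segment $\conv(x,x+\lambda u)$, $\lambda>0$, has no point other than $x$ in common with $X$.

Busaniche and Mundici \cite{busmun} related outgoing tangents to \emph{strong semisimplicity}, the property that each principal ideal is an intersection of maximal ideals. Their characterization concerns the MV-algebras of planar sets, and Cabrer \cite{cab} extended it to all dimensions. For the Riesz space $\riesz(X)$ of piecewise linear functions on a nonempty compact set $X\subseteq\Rn$, Cabrer and Mundici replaced the vector $u$ by a Frenet frame $(u_1,\dots,u_k)$ and proved \cite[Theorem 5.1]{cabmun}: \emph{$\riesz(X)$ is strongly semisimple iff $X$ has no outgoing tangent.} This is Theorem~\ref{thm:main} below. The purpose of this paper is to simplify its proof.

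The arguments in \cite{cab} and \cite{cabmun} follow a common plan. To find an outgoing tangent, they map $X$ into $\R^2$, apply the planar theorem to the image, and lift the resulting tangent with the help of a suitably chosen triangulation. Both implications also use an induction on the faces of a simplex, and one of them uses a result on intersections of simplexes.

All these steps are replaced here by the limit formula of Lemma~\ref{lem:limit}, whose proof takes one line. In Section~\ref{sec:frenet} we apply it to the inequalities defining a convex polyhedron, and to barycentric coordinates. Section~\ref{sec:ideals} recalls the definitions of outgoing tangent and of $\riesz(X)$, and restates strong semisimplicity in terms of sequences. The theorem is proved in Section~\ref{sec:main}. In Section~\ref{sec:further} the same lemmas give a short proof of the result of \cite{cabmun} on convex sets.

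Several ideas are borrowed. From \cite{cab,cabmun} come the prolongation of a frame for as long as a given linear map vanishes on it, and the use of a function whose zeroset is the outgoing simplex. Lemma~\ref{lem:inside} is a form of \cite[Theorem 3.3]{cabmun} and \cite[Lemma 3.1]{cab}, with a different proof. That proof uses the perturbation by powers of $\epsilon$ familiar from linear programming \cite{cha}. Reading the sign of a linear function lexicographically along an orthonormal tuple is also the basis of Panti's description of the prime ideals of free vector lattices \cite{pan}; see also \cite{rob,cls}.

None of the results of these papers will be assumed. The proof of Theorem~\ref{thm:main} needs only linear algebra and compactness.

\section{Frenet frames and affine functions}
\label{sec:frenet}

The linear part of an affine function $h\colon\Rn\to\R$ is denoted $h'$, so that $h(y+v)=h(y)+h'(v)$. Given a point $x\in\Rn$ and orthonormal vectors $u_1,\dots,u_k$, we set
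\[
A_0=\{x\},\qquad A_j=x+\R u_1+\cdots+\R u_j\quad(j=1,\dots,k).
\]
We write $p_j$ for the orthogonal projection of $\Rn$ onto $A_j$, and $d_j(y)=\|y-p_j(y)\|$ for the distance from $y$ to $A_j$.

\begin{definition}\cite[Definition 2.1]{cabmun}
\label{def:frame}
Let $x_i\to x$ in $\Rn$. The orthonormal tuple $(u_1,\dots,u_k)$ is the \emph{Frenet $k$-frame} of $\{x_i\}$ if, for each $j=1,\dots,k$, no $x_i$ lies in $A_{j-1}$ and
\[
u_j=\lim_{i\to\infty}\frac{x_i-p_{j-1}(x_i)}{d_{j-1}(x_i)}.
\]
We regard the empty tuple as the Frenet $0$-frame of $\{x_i\}$.
\end{definition}

A frame of a sequence is also a frame of each of its subsequences. If no $x_i$ lies in $A_k$, the frame can be \emph{prolonged}: along a subsequence, the unit vectors $(x_i-p_k(x_i))/d_k(x_i)$ converge to a unit vector $u_{k+1}$ orthogonal to $u_1,\dots,u_k$, and $(u_1,\dots,u_{k+1})$ is the Frenet $(k+1)$-frame of this subsequence.

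In the next three lemmas, $\{x_i\}$ converges to $x$ and has Frenet $k$-frame $(u_1,\dots,u_k)$, with $k\geq1$.

\begin{lemma}
\label{lem:limit}
If $1\le j\le k$ and the affine function $h$ vanishes on $A_{j-1}$, then
\[
\lim_{i\to\infty}\frac{h(x_i)}{d_{j-1}(x_i)}=h'(u_j).
\]
\end{lemma}

\begin{proof}
Since $h(p_{j-1}(x_i))=0$, we have $h(x_i)=h'(x_i-p_{j-1}(x_i))$. Divide by $d_{j-1}(x_i)$.
\end{proof}

\begin{lemma}
\label{lem:inside}
Let $P$ be an intersection of finitely many closed half-spaces, containing every $x_i$. Then for all small $\epsilon>0$,
\[
\conv(x,\ x+\epsilon u_1,\ \dots,\ x+\epsilon u_1+\epsilon^2u_2+\cdots+\epsilon^ku_k)\subseteq P.
\]
\end{lemma}

\begin{proof}
It is enough to treat one half-space $\{h\ge0\}$, with $h$ affine. The values of $h$ at the listed vertices are the partial sums of
\[
h(x)+\epsilon h'(u_1)+\cdots+\epsilon^kh'(u_k).
\]
These are all $\geq0$ for small $\epsilon$, provided the first nonzero coefficient, if there is one, is positive. If that coefficient is $h(x)$, it is positive by continuity. If it is $h'(u_j)$, then $h$ vanishes on $A_{j-1}$, and $h'(u_j)$ is positive by Lemma~\ref{lem:limit}.
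\end{proof}

Now let
\begin{equation}
\label{eq:vertices}
v_0=x\quad\text{and}\quad v_j=a_j+\lambda_ju_j,\quad\text{where } a_j\in A_{j-1},\ \lambda_j>0\quad(j=1,\dots,k).
\end{equation}
For each $j\le k$ the points $v_0,\dots,v_j$ form an affine basis of $A_j$. Complete $v_0,\dots,v_k$ to an affine basis $v_0,\dots,v_n$ of $\Rn$. Let $b_0,\dots,b_n$ be its barycentric coordinates: $b_j$ is the affine function equal to $1$ at $v_j$ and to $0$ at the other points of the basis.

\begin{lemma}
\label{lem:bary}
For all large $i$ the numbers $b_0(x_i),\dots,b_k(x_i)$ are positive. Further, $b_l(x_i)/b_k(x_i)\to0$ for each $l>k$.
\end{lemma}

\begin{proof}
First, $b_0(x_i)\to b_0(x)=1$. For $1\le j\le k$, the function $b_j$ vanishes on $A_{j-1}$ and $b_j'(u_j)=1/\lambda_j$. For $l>k$, the function $b_l$ vanishes on $A_k$, so $b_l'(u_k)=0$. Lemma~\ref{lem:limit} gives $b_j(x_i)/d_{j-1}(x_i)\to1/\lambda_j>0$ and $b_l(x_i)/d_{k-1}(x_i)\to0$. Both assertions follow.
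\end{proof}

\section{Outgoing tangents and principal ideals}
\label{sec:ideals}

From now on, $X$ is a nonempty compact subset of $\Rn$.

\begin{definition}\cite[Definition 4.1]{cabmun}
\label{def:tangent}
A \emph{tangent} of $X$ at $x$ is the Frenet $k$-frame $(u_1,\dots,u_k)$, $k\ge1$, of a sequence of points of $X$ converging to $x$. It is \emph{outgoing} if for some $\lambda_1,\dots,\lambda_k>0$ the simplexes
\begin{equation}
\label{eq:C}
C=\conv(v_0,\dots,v_k),\quad C'=\conv(v_0,\dots,v_{k-1}),\quad\text{where } v_j=x+\lambda_1u_1+\cdots+\lambda_ju_j,
\end{equation}
satisfy $X\cap C=X\cap C'$.
\end{definition}

Note that these vertices have the form \eqref{eq:vertices}, and that $C\subseteq A_k$ and $C'=C\cap A_{k-1}$.

Fix a closed cube $K\supseteq X$. A continuous function $K\to\R$ is \emph{piecewise linear} if it is affine on each simplex of some finite triangulation of $K$. The restrictions to $X$ of these functions, with pointwise operations, form the Riesz space $\riesz(X)$. For $g\in\riesz(X)$ we let $Zg=\{y\in X\mid g(y)=0\}$. The principal ideal generated by $g$ is
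\[
\langle g\rangle=\{f\in\riesz(X)\mid |f|\le m|g|\text{ for some }m=1,2,\dots\}.
\]
As usual, the intersection of the empty family of ideals is $\riesz(X)$.

The following lemma is a restatement of the classical description of maximal ideals (see \cite[\S27]{luxzaa}). We include the proof for completeness.

\begin{lemma}
\label{lem:ideals}
$\riesz(X)$ is not strongly semisimple iff there are $f,g\in\riesz(X)$ and a sequence $\{x_i\}\subseteq X$ such that
\begin{equation}
\label{eq:witness}
Zg\subseteq Zf,\qquad f(x_i)\ne0\ \text{ for all } i,\qquad g(x_i)/f(x_i)\to0.
\end{equation}
\end{lemma}

\begin{proof}
For $y\in X$, the ideal $\mathfrak m_y=\{f\mid f(y)=0\}$ has codimension one, so it is maximal. By compactness, an ideal contained in no $\mathfrak m_y$ has elements $h_1,\dots,h_r$ without a common zero. Then $|h_1|+\cdots+|h_r|$ is bounded below by a positive constant, and the ideal is all of $\riesz(X)$. Thus the $\mathfrak m_y$ are the only maximal ideals, and those containing $g$ have intersection $\{f\mid Zg\subseteq Zf\}$.

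This set differs from $\langle g\rangle$ iff it has an element $f$ such that, for each $i$, $|f(x_i)|>i\,|g(x_i)|$ at some $x_i\in X$. Such points satisfy \eqref{eq:witness}. Conversely, \eqref{eq:witness} excludes $|f|\le m|g|$ for every $m$.
\end{proof}

\section{The theorem of Cabrer and Mundici}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Let $X\subseteq\Rn$ be nonempty and compact. The following are equivalent:
\begin{itemize}
\item[(i)] $X$ has an outgoing tangent at some $x\in X$.
\item[(ii)] $\riesz(X)$ is not strongly semisimple: one of its principal ideals is not an intersection of maximal ideals.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii)
Let $\{x_i\}\subseteq X$ have an outgoing frame, with $C$ and $C'$ as in \eqref{eq:C}. Let $b_0,\dots,b_n$ be the barycentric coordinates of Lemma~\ref{lem:bary} for the vertices of $C$. Define $f,g\in\riesz(X)$ as the restrictions to $X$ of
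\[
b_k\qquad\text{and}\qquad\sum_{j\le k}\max(-b_j,0)+\sum_{l>k}|b_l|,
\]
respectively. Then $Zg=X\cap C=X\cap C'\subseteq Zf$. By Lemma~\ref{lem:bary}, for all large $i$ we have $f(x_i)>0$ and
\[
\frac{g(x_i)}{f(x_i)}=\sum_{l>k}\frac{|b_l(x_i)|}{b_k(x_i)}\longrightarrow0.
\]
So \eqref{eq:witness} holds for a tail of $\{x_i\}$, and Lemma~\ref{lem:ideals} gives (ii).

\medskip
(ii)$\Rightarrow$(i)
Take $f,g$ and $\{x_i\}$ as in \eqref{eq:witness}. Each of $f,g$ comes with a finite triangulation of $K$. Passing to a subsequence, we may assume that $x_i\to x$, and that all $x_i$ lie in one simplex of each of the two triangulations. Let $P$ be the intersection of these two simplexes. Then $P$ is an intersection of finitely many closed half-spaces, $x\in X\cap P$, and $f,g$ agree on $X\cap P$ with affine functions $F,G\colon\Rn\to\R$. From $Zg\subseteq Zf$ we get
\begin{equation}
\label{eq:zeros}
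y\in X\cap P\ \text{ and }\ G(y)=0\quad\Longrightarrow\quad F(y)=0.
\end{equation}
Since $G(x_i)/F(x_i)\to0$ and $F(x_i)\to F(x)$, we have $G(x)=0$. Hence $F(x)=0$ as well.

\smallskip
\noindent\emph{Construction of the tangent.}
Consider the frames $(u_1,\dots,u_l)$ of subsequences of $\{x_i\}$ such that both $F$ and $G$ vanish on $A_l$. The empty frame is one of them, and all have length at most $n$. Choose a longest one, say $(u_1,\dots,u_{k-1})$, and pass to its subsequence. No $x_i$ lies in $A_{k-1}$, because $F(x_i)\neq0$. So along a further subsequence the frame is prolonged to a tangent $u=(u_1,\dots,u_k)$ of $X$ at $x$. By Lemma~\ref{lem:limit},
\[
G'(u_k)=\lim_{i\to\infty}\frac{G(x_i)}{F(x_i)}\cdot\frac{F(x_i)}{d_{k-1}(x_i)}=0\cdot F'(u_k)=0.
\]
Thus $G$ vanishes on $A_k$. By maximality $F$ does not, so the zeros of $F$ in $A_k$ are exactly the points of $A_{k-1}$.

\smallskip
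\noindent\emph{The tangent is outgoing.}
By Lemma~\ref{lem:inside}, choosing $\lambda_j=\epsilon^j$ in \eqref{eq:C} with $\epsilon>0$ small, we have $C\subseteq P$. Let $y\in X\cap C$. Since $y\in A_k$, we have $G(y)=0$, whence $F(y)=0$ by \eqref{eq:zeros}. Therefore $y\in C\cap A_{k-1}=C'$. This shows $X\cap C=X\cap C'$.
\end{proof}

\section{An example, and the convex case}
\label{sec:further}

\begin{example}
Let $X\subseteq\R^3$ consist of the origin and the points $(1/i,0,0)$ and $x_i=(1/i,1/i^2,1/i^3)$, for $i=1,2,\dots$. Its only tangent of length one is $e_1=(1,0,0)$, which is not outgoing. The second and third coordinate functions, taken as $f$ and $g$, satisfy \eqref{eq:witness}. Both vanish on $\R e_1$, so the construction above goes one step further and stops at the outgoing tangent $(e_1,e_2)$, where $e_2=(0,1,0)$.
\end{example}

For the final result, \cite[Theorem 6.4]{cabmun}, we use two classical facts. A compact convex subset of $\Rn$ is the convex hull of its extreme points \cite[Corollary 18.5.1]{roc}. The convex hull of a finite set is an intersection of finitely many closed half-spaces \cite[Theorem 19.1]{roc}.

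\begin{theorem}
Let $X\subseteq\Rn$ be nonempty, compact and convex. The following are equivalent:
\begin{itemize}
\item[(I)] $\riesz(X)$ is strongly semisimple.
\item[(II)] $X$ is the convex hull of a finite set.
\item[(III)] $X$ has no outgoing tangent.
\end{itemize}
\end{theorem}

\begin{proof}
(I)$\Leftrightarrow$(III) See Theorem~\ref{thm:main}.

\smallskip
(II)$\Rightarrow$(III)
Let $(u_1,\dots,u_k)$ be a tangent at $x$, and let $\lambda_1,\dots,\lambda_k>0$ be arbitrary. The simplex $C$ in \eqref{eq:C} consists of the points $x+t_1u_1+\cdots+t_ku_k$ with $1\ge t_1/\lambda_1\ge\cdots\ge t_k/\lambda_k\ge0$. So for small $\epsilon>0$ the point $x+\epsilon u_1+\cdots+\epsilon^ku_k$ lies in $C\setminus C'$. By Lemma~\ref{lem:inside} it also lies in $X$.

\smallskip
(III)$\Rightarrow$(II)
Suppose $X$ has infinitely many extreme points. Then there are extreme points $x_i\ne x$ converging to some $x\in X$. Pass to a subsequence whose frame $(u_1,\dots,u_k)$ is as long as possible. Then $k\ge1$, and $x_i\in A_k$ for all large $i$, since otherwise the frame could be prolonged.

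For $j=1,\dots,k$ the tangent $(u_1,\dots,u_j)$ is not outgoing, so $X$ contains a point $v_j$ of the form \eqref{eq:vertices}. Put $v_0=x$. By Lemma~\ref{lem:bary}, for large $i$ the point $x_i\in A_k$ is a convex combination, with all coefficients positive, of the $k+1\ge2$ distinct points $v_0,\dots,v_k$ of $X$. Thus $x_i$ is not extreme, a contradiction.
\end{proof}

\end{document}
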